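# Level-1 networks from dense quartet sets: a short proof and a linear-time algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keijsper and Pendavingh proved that, given a dense set of quartets on $n$ taxa, one can find in $O(n^6)$ time either a level-1 network that displays it and has the maximum number of splits, or an inconsistent subset of size $O(n^2)$. We give a short, self-contained proof. Each quartet imposes a parity equation in at most four variables. Once the quartets through one fixed taxon have been processed, two of the four variables always cancel. Gaussian elimination can therefore be replaced by merging sets, and the running time becomes $O(n^4)$, which is linear in the size of the input. The same algorithm gives their $O(n^3)$ reconstruction theorem. We also deduce their theorem for arbitrary quartet sets.

## 1. Introduction

Let $X$ be a set of $n\ge4$ *taxa*. A *network* (in full, an unrooted binary level-1 network) is a connected simple graph whose leaf set is $X$, whose other vertices have degree 3, and whose cycles are pairwise vertex-disjoint. The bipartition of $X$ given by a cut edge is a *split*.

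A *quartet* $ab|cd$ is a partition of four taxa into two pairs. A network *displays* $ab|cd$ if it contains vertex-disjoint paths from $a$ to $b$ and from $c$ to $d$. Contracting a triangle changes neither the splits nor the displayed quartets, since two disjoint leaf-to-leaf paths cannot both visit a triangle. As usual, we therefore take networks to be triangle-free.

A set $Q$ of quartets is *dense* if it contains a quartet on every four taxa. It is *inconsistent* if no network displays all its members. A network is *sparsest for $Q$* if it displays $Q$ and has every split of every network that displays $Q$. In particular, it has the maximum possible number of splits.

Fix a taxon $r$, and put $Y=X\setminus\{r\}$ and $m=\binom{n-1}{2}$. Call $Q$ *anchored* if it contains a quartet on $\{a,b,c,r\}$ for every three taxa $a,b,c\in Y$. An anchored set may also contain any quartets that avoid $r$, so every dense set is anchored.

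**Theorem 1.** *Given an anchored set $Q$, one can find in $O(|Q|)$ time either a sparsest network for $Q$ or an inconsistent subset of $Q$ of size at most $m$. In particular, dense sets take $O(n^4)$ time.*

**Theorem 2.** *Let $G$ be a network, and let $Q$ consist of all quartets that contain $r$ and are displayed by $G$. Then $Q$ is anchored, and the algorithm of Theorem 1 returns $G$ in $O(n^3)$ time.*

**Theorem 3.** *Given any set $Q$ of quartets, one can find in $O(n^6)$ time a sparsest network for $Q$, an inconsistent subset of $Q$ of size at most $m$, or a witness of insufficiency.*

A witness, defined in Section 6, is a set $\{a,b,c,r\}$ about which the equations of $Q$ say nothing. Running times refer to the usual random-access model.

### Previous work

Gambette, Berry and Paul [3] reconstructed a network from the set of all its quartets in $O(n^4)$ time. They showed that consistency is NP-complete for general quartet sets, and asked about dense sets. Keijsper and Pendavingh [5] answered this question. They proved Theorem 3, which settles the dense case in $O(n^6)$ time, and gave a separate $O(n^3)$ algorithm for the problem in Theorem 2. I know of no other proof, and no better bound, for the dense case.

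Later, Huber, Moulton, Semple and Wu [4] characterised the quartet sets that equal the full quartet set of a network. Frohn et al. [2] reconstructed semi-directed level-1 networks from $O(n\log n)$ queries for four-leaf subnetworks. Both results use complete information about the four-element sets examined. In the dense problem, $Q$ may omit quartets that the network displays.

### What is new

Two observations shorten the proof.

1. A network is described by a linear order and a hierarchy of sets, and displaying a quartet imposes one condition on each, separately (Lemma 4). This is the only fact about paths in networks that we need.
2. The quartets through $r$ group the pairs of taxa into colour classes with no three-coloured triangle. There is then no four-coloured 4-cycle, so every further equation links at most two classes (Lemma 6).

Theorems 1 and 2 thus come from one algorithm, which uses no Gaussian elimination. The linear time bound in Theorem 1 is new.

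The proofs also dispense with the structure theory developed in the arXiv version of [5]. We need no axioms for cyclic orders, disc embeddings, Menger's theorem, induced subnetworks, decomposition or dimension theorems for affine spaces, or case checks on five taxa.

Several ideas are borrowed, and are proved below where they are used. From [5] come the parity equations, their two-variable form for quartets through $r$, the detection of splits by reversal, and the elimination and completion steps of Section 6. For dense $Q$, our free sets correspond to the splits of the SN-tree of [3]. Describing a network as a tree with vertices blown up into cycles is standard; see [4]. The colouring fact in observation 2 is a case of a known property of Gallai colourings [1].

## 2. Networks as orders and hierarchies

An *order* is a linear order of $X$ with $r$ first. A *hierarchy* is a family $\mathcal H$ of nonempty subsets of $Y$ that contains $Y$ and all singletons, and in which any two members are nested or disjoint. Its members are called *clusters*.

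A hierarchy defines a tree $T$ with leaf set $X$. Join $r$ to the cluster $Y$, and join every other cluster to its *parent*, the smallest cluster properly containing it. The edge above a cluster $S$ separates $S$ from $X\setminus S$.

Suppose that every cluster is an interval of an order $<$. Then $<$ orders the children of each cluster. Replace each vertex of $T$ that has $k\ge3$ children by a cycle of length $k+1$, attaching the edges around it in the sequence parent, first child, …, last child. The result is a network $N(<,\mathcal H)$, whose splits are the pairs $\{S,X\setminus S\}$ with $S\in\mathcal H$. It depends only on $\mathcal H$ and on the list of children of each cluster *up to reversal*.

Every network has this form. Contract its cycles to obtain a tree, and root the tree at $r$. List the children of each contracted cycle by walking around it from the parent edge, and list the two children of any other inner vertex arbitrarily. The sets of leaves below the edges form $\mathcal H$, and reading the leaves from left to right gives $<$.

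An order *crosses* $ab|cd$ if exactly one of $c,d$ lies between $a$ and $b$, that is, if the two pairs alternate. A set $S\subseteq Y$ *breaks* $ab|cd$ if it contains exactly one of $a,b$ and exactly one of $c,d$.

**Lemma 4.** *The network $N(<,\mathcal H)$ displays a quartet $q$ if and only if $<$ does not cross $q$ and no cluster breaks $q$.*

*Proof.* Let $q=ab|cd$, and let $P$ and $P'$ be the $a$–$b$ and $c$–$d$ paths in $T$. A cluster breaks $q$ exactly when the edge above it lies on both paths. Such an edge lies on every $a$–$b$ path and every $c$–$d$ path of the network, so $q$ is not displayed.

Suppose there is no such edge. Then $P$ and $P'$ share at most one vertex.

If they share none, they lift to disjoint paths in the network, so $q$ is displayed. Also, some edge of $T$ separates $P$ from $P'$. Its cluster is an interval that contains one pair of $q$ and avoids the other, so $<$ does not cross $q$.

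If they share a vertex $v$, then four different edges at $v$ lead to $a,b,c,d$. So $v$ is replaced by a cycle, and these edges attach to it in the cyclic order in which $<$ lists the four taxa. The paths can be routed disjointly around this cycle exactly when the two pairs do not alternate. ∎

## 3. The equations

Let $K$ be the complete graph on $Y$; it has $m$ edges. A *tournament* $x$ is an orientation of $K$. Write $x_{uv}=1$ if $u\to v$ and $x_{uv}=0$ otherwise, and set $x_{ru}=1$ and $x_{ur}=0$ for $u\in Y$. We identify an order with the transitive tournament in which $u\to v$ means $u<v$.

For $q=ab|cd$, put
$$L_q(x)=x_{ac}+x_{bc}+x_{ad}+x_{bd}\pmod 2 .$$
This does not depend on how $q$ is written. We say that $x$ *solves* $q$ if $L_q(x)=0$. A *solution* of $Q$ is a tournament that solves all its members.

In an order, $c$ lies between $a$ and $b$ exactly when $x_{ac}\ne x_{bc}$. So an order solves $q$ if and only if it does not cross $q$. By Lemma 4, **a quartet set with no solution is inconsistent**.

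The *edges of $q$* are those of $ac,bc,ad,bd$ that belong to $K$. There are two if $q$ contains $r$, and four otherwise. Reversing a set of edges changes $L_q$ exactly when that set contains an odd number of edges of $q$.

For $S\subseteq Y$, let $E(S)$ be the set of edges with both ends in $S$. It contains $|S\cap\{a,b\}|\cdot|S\cap\{c,d\}|$ edges of $q$. Hence
$$\text{reversing }E(S)\text{ changes }L_q\iff S\text{ breaks }q. \tag{1}$$

Call a nonempty set $S\subseteq Y$ *free* if it breaks no quartet of $Q$, and let $\mathcal F$ be the family of free sets.

**Lemma 5.** *Let $Q$ be anchored. Every solution of $Q$ is an order $<$, and for each such order $N(<,\mathcal F)$ is defined and is a sparsest network for $Q$.*

*Proof.* Any three taxa of $Y$ can be named $a,b,c$ so that $ab|cr\in Q$. A solution then has $x_{ac}=x_{bc}$, so $abc$ is not a directed triangle. Hence every solution is transitive, and so is an order $<$.

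If a free set contains $a$ and $b$ but not $c\in Y$, then $ab|cr\in Q$, because the set breaks the other two quartets on $\{a,b,c,r\}$. So $c$ is not between $a$ and $b$, which shows that free sets are intervals of $<$. Moreover, no free set contains $b$ and $c$ but not $a$, since it would break $ab|cr$. So any two free sets are nested or disjoint. As $Y$ and the singletons are free, $\mathcal F$ is a hierarchy of intervals.

By Lemma 4, $N(<,\mathcal F)$ displays $Q$. By the same lemma, every cluster of any network displaying $Q$ is free. ∎

It remains to compute one solution and the free sets.

## 4. Proof of Theorem 1

The algorithm maintains a tournament $x$ and a colouring of the edges of $K$. Initially $x$ is arbitrary and every edge has its own colour.

> Process the quartets of $Q$ one at a time, **taking those that contain $r$ first**. For the current quartet $q$, call a colour *odd* if it occurs on an odd number of edges of $q$.
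>
> - **Two odd colours.** If $L_q(x)=1$, reverse all edges in the smaller of the two colour classes (either one in a tie). In either case, merge the two colours and keep $q$.
> - **No odd colour.** If $L_q(x)=0$, discard $q$. Otherwise keep $q$, stop, and output the kept quartets as an inconsistent set.

**Lemma 6.** *No other case occurs.*

*Proof.* A quartet has two or four edges, so the number of odd colours is 0, 2 or 4. Suppose it is 4. Then $q=ab|cd$ avoids $r$, and $ac,bc,ad,bd$ have four different colours.

All quartets containing $r$ have already been processed. After $uv|wr$ is processed, the edges $uw$ and $vw$ have the same colour. Since $Q$ is anchored, every triangle of $K$ now has two edges of the same colour. The triangle $abc$ shows that $ab$ has the colour of $ac$ or $bc$. The triangle $abd$ shows that $ab$ has the colour of $ad$ or $bd$. This is a contradiction. ∎

**Correctness.** Let $R$ be the set of tournaments obtained from $x$ by reversing a union of colour classes. We claim that after every step that does not stop the algorithm,
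$$R=\{\text{solutions of the processed quartets}\}=\{\text{solutions of the kept quartets}\}. \tag{2}$$
Initially all three sets consist of all tournaments. For the induction step, note that reversing a colour class changes $L_q$ exactly when its colour is odd.

If there are two odd colours, the adjustment of $x$ makes $L_q(x)=0$ and leaves $R$ unchanged. A member of $R$ then solves $q$ exactly when it reverses both odd classes or neither. Merging the two colours imposes precisely this condition.

If there is no odd colour, $L_q$ is constant on $R$. If the constant is 0, then $q$ is redundant and (2) persists. If it is 1, the kept quartets, now including $q$, have no solution and so are inconsistent. There are at most $m$ of them, because each one except $q$ caused a merge, and at most $m-1$ merges are possible.

If the algorithm gets through all of $Q$, then $x$ is a solution. By Lemma 5 it is an order $<$, which we read off by sorting the taxa by out-degree. By (1), a set $S$ is free exactly when reversing $E(S)$ in $x$ gives a solution. By (2), this says that
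$$S\text{ is free}\iff E(S)\text{ is a union of colour classes}.$$
We apply this test to every interval of $<$ in $Y$ and output $N(<,\mathcal F)$. By Lemma 5 this is a sparsest network for $Q$.

**Running time.** Store the colour of each edge, and the list and size of each class. In a merge, recolour the smaller class. Whenever an edge is recoloured or reversed, its class at least doubles in size. Processing $Q$ therefore takes $O(|Q|+m\log m)$ time.

To test the intervals $S$, fix the left end and advance the right end. As edges enter $E(S)$, mark their colours and maintain the total size of the marked classes. The set $S$ is free exactly when this total equals $\binom{|S|}{2}$. This takes $O(n^2)$ time for each left end, and $O(n^3)$ in all.

A hierarchy has $O(n)$ members, so finding parents and building the network takes $O(n^2)$ time. Since $|Q|\ge\binom{n-1}{3}$, the total time is $O(|Q|)$. ∎

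*Remark.* The output describes all networks that display $Q$. By Lemmas 4 and 5 they are the networks $N(<,\mathcal H)$ in which $<$ is any member of $R$, and $\mathcal H$ is any subfamily of $\mathcal F$ containing $Y$ and the singletons.

## 5. Proof of Theorem 2

Write $G=N(<,\mathcal H)$, and let $a,b,c\in Y$ be distinct. The order crosses $ab|cr$ exactly when $c$ is the middle one of the three. A cluster breaks $ab|cr$ exactly when it meets $\{a,b,c\}$ in $\{a,c\}$ or $\{b,c\}$. Since clusters are intervals and are nested or disjoint, Lemma 4 gives:

1. If some cluster contains exactly two of the three taxa, say $a$ and $b$, then $ab|cr\in Q$.
2. Otherwise $Q$ contains both quartets on $\{a,b,c,r\}$ that $<$ does not cross.

Thus $Q$ is anchored. It is consistent and has $O(n^3)$ members, so in $O(n^3)$ time the algorithm returns a network $N(<',\mathcal F)$ with $\mathcal H\subseteq\mathcal F$.

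Suppose that $S\in\mathcal F\setminus\mathcal H$, and let $C$ be the smallest member of $\mathcal H$ containing $S$. Choose $a,b\in S$ in different children of $C$, and choose $c\in C\setminus S$. No member of $\mathcal H$ contains $a$ and $b$ without $c$. By (1) or (2) of the list above, $Q$ therefore contains $ac|br$ or $bc|ar$. But $S$ breaks both of these, a contradiction. Hence $\mathcal F=\mathcal H$.

Now take $a,b,c$ in three different children of one cluster. The second case of the list applies. Since $<'$ crosses neither of its two quartets, the middle taxon is the same under $<'$ as under $<$.

A finite list is determined up to reversal by the middle elements of its triples. Indeed, its ends are the elements that are never in the middle, and, starting from an end $e$, an element $u$ precedes $v$ exactly when $u$ is between $e$ and $v$. So $<$ and $<'$ list the children of every cluster in the same way up to reversal. Hence $N(<',\mathcal F)=G$. ∎

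## 6. Proof of Theorem 3

A set $\{a,b,c,r\}$ is a *witness of insufficiency* for $Q$ if all eight orientations of the triangle $abc$ occur among the solutions of $Q$. This is the definition of [5], where $x_{ab}$ is written $u(\infty,a,b)$ and a witness is a four-element set on which the solution space has a three-dimensional projection.

**Lemma 7.** *If every order that solves $Q'$ also solves $q$, then every network that displays $Q'$ also displays $q$.*

*Proof.* Let $N(<,\mathcal H)$ display $Q'$. For $S\in\mathcal H$, let $<_S$ be obtained from $<$ by reversing the interval $S$. Clusters remain intervals, and each list of children is unchanged or reversed, so $N(<_S,\mathcal H)=N(<,\mathcal H)$. By Lemma 4, both $<$ and $<_S$ solve $Q'$, and hence both solve $q$. So $<$ does not cross $q$, and by equation (1), $S$ does not break $q$. Now apply Lemma 4. ∎

We use this lemma to reduce Theorem 3 to Theorem 1.

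**Elimination.** The equations $L_q=0$ for $q\in Q$ are linear equations over $\mathrm{GF}(2)$, with one variable for each edge of $K$. Insert them one at a time into a reduced row echelon form. Let $Q'\subseteq Q$ consist of the quartets whose rows, including the constant term, do not reduce to zero. Then $Q'$ and $Q$ have the same solutions. Every row has an even number of variables, so the rows lie in a space of dimension $(m-1)+1$. Thus $|Q'|\le m$.

A new row has at most four variables, so it is reduced by $O(1)$ row additions, in $O(m)$ time. Each of the at most $m$ new pivots costs $O(m^2)$ time. The total is $O(|Q|m+m^3)=O(n^6)$. If there is no solution, output $Q'$.

**Completion.** For each triangle of $K$, test whether the sum of some two of its three variables is constant on the solutions. Each test reduces one row, which also reveals the constant. All the tests together take $O(n^3m)=O(n^5)$ time.

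Suppose that none of the three sums is constant for some triangle $abc$. The restrictions of the solutions to this triangle form a nonempty affine subspace of $\mathrm{GF}(2)^3$. It is closed under reversing all three edges, because reversing all of $K$ preserves every $L_q$. Any nontrivial linear equation valid on this subspace must therefore involve exactly two variables, and there is no such equation. So the subspace is all of $\mathrm{GF}(2)^3$, and we output the witness $\{a,b,c,r\}$.

Otherwise, the vertices of each triangle can be named $a,b,c$ so that $x_{ac}+x_{bc}$ is constant on the solutions.

- If the constant is 0, every solution solves $ab|cr$. Add this quartet to $Q$.
- If it is 1, every order solving $Q'$ has $c$ between $a$ and $b$, and hence solves $bc|ar$. Add this quartet to $Q$.

The enlarged set $Q^+$ is anchored, and every order that solves $Q'$ solves $Q^+$. By Lemma 7, the sets $Q'\subseteq Q\subseteq Q^+$ are displayed by exactly the same networks. Apply Theorem 1 to $Q^+$. If it returns a network, that network is sparsest for $Q$. If it reports inconsistency, then $Q'$ is inconsistent too, and we output $Q'$. ∎

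*Remark.* As in [5], the procedure can be used interactively, by supplying a new quartet on each witness found. Each such quartet raises the rank, so at most $m$ are needed, and each is inserted in $O(m^2)$ time. A triangle that has passed the test need not be tested again. The whole process therefore still takes $O(n^6)$ time.
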